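# The positive mass theorem for complete three dimensional CR manifolds with arbitrary ends

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a positive mass theorem for complete pseudohermitian 3-manifolds with non-negative Tanaka-Webster curvature and non-negative CR Paneitz operator. One end is asymptotically flat of order $\tau>1$, and the other ends are arbitrary. We extend the p-mass to this range of decay, which is optimal, show that it is independent of coordinates and coframes, and bound it below by a capacity with the sharp constant. Among fillable manifolds, only the Heisenberg group has zero mass. This contains the theorem of Cheng, Malchiodi and Yang on blow-ups of compact manifolds. We also obtain a local version, and a Liouville theorem for CR immersions into the sphere.

**Table of Contents**

1. Introduction and statement of the results
2. Asymptotically flat ends and definition of the p-mass
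3. Proof of Theorems 1.1 and 1.2
4. Some examples
5. Proof of Theorem 1.3
6. Appendix: a Hardy inequality

## 1. Introduction and statement of the results

By the theorem of Schoen-Yau [SY1] and Witten [Wi], an asymptotically flat Riemannian 3-manifold of non-negative scalar curvature has non-negative mass. Three later refinements concern us here.

- In dimension $n$ the mass is a geometric invariant as soon as the order of decay exceeds $(n-2)/2$, and this threshold is sharp ([Ba], [DS]).
- Only one end has to be asymptotically flat, provided the manifold is complete ([BC], [LUY], [LLU], [Zh], [CZ]). This question arose in the study of conformally flat manifolds in [SY2].
- The mass dominates a capacity ([Br]; see [Bi] for arbitrary ends).

We establish the counterparts of these statements in three dimensional CR geometry.

Let $M$ be a compact strictly pseudoconvex CR 3-manifold whose conformal sublaplacian $L_b=-4\Delta_b+R$ is positive. In CR normal coordinates at $p$, the solution of $L_bG=16\delta_p$ satisfies
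$$G=\tfrac1{2\pi}\rho^{-2}+A+O(\rho),\qquad \rho^4=|z|^4+t^2. \tag{1.1}$$
Cheng, Malchiodi and Yang [CMY] defined the p-mass of the blow-up $(M\setminus\{p\},G^2\theta)$, which is a positive multiple of $A$. Assuming that the CR Paneitz operator $P$ is non-negative, they proved that $A\ge0$, with equality only for the standard sphere. Their proof uses the embedding theorem of Chanillo, Chiu and Yang [ChCY] and the weighted theory of the Kohn Laplacian due to Hsiao and Yung [HY]. Both are applied on the compact manifold $M$.

Takeuchi [Ta] later showed that $P\geq0$ on every compact embeddable $M$. Some such assumption is necessary, since Rossi spheres near the standard one have negative mass [CMY2]. For higher dimensions see [CCY], [CC], [CCK]. The problem for general asymptotically flat manifolds, with compact or merely complete interior, is formulated in the survey [Ch, Section 2.2]. The invariance of the p-mass was left open in [CMY, Remark 2.4].

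We consider an end $E$ of a pseudohermitian manifold $(N,J,\theta)$ on which the structure approaches that of the Heisenberg group $\mathbb H^1$ at the rate $\rho^{-\tau}$, with one derivative (Definition 2.1). Its p-mass is
$$m=\frac34\lim_{\Lambda\to\infty}\oint_{\{\rho=\Lambda\}}\Big(i\,\omega\wedge\theta+\sqrt2\,\mathrm{Re}\,(\theta^1\wedge d\bar z)\Big), \tag{1.2}$$
where $\omega=\omega_1^1$ is the connection form. On the ends considered in [CMY] this agrees with their mass $i\oint_\infty\omega\wedge\theta$. The second term makes $m$ independent of all choices for every $\tau>1$ (Proposition 2.2). We also set
$$\mathcal E(u)=\int_N\big(4|\nabla_bu|^2+Ru^2\big)\,\theta\wedge d\theta,\qquad \mathcal C=\inf_{u\in\mathcal U_0}\mathcal E(u).$$
Here $\mathcal U_0$ consists of the locally Lipschitz functions which equal $1$ near the infinity of $E$ and vanish outside the union of $E$ and a compact set.

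We call $P$ *non-negative* if $\int fPf\,\theta\wedge d\theta\ge0$ for all real $f\in C_c^\infty(N)$. We call $N$ *fillable* if it is a real hypersurface in a complex surface $Y$, and there are smooth strictly pseudoconvex domains $D_1\subset D_2\subset\cdots$, relatively compact in $Y$, such that each compact subset of $N$ lies in $\partial D_j$ for all large $j$. By [Ta], fillability implies $P\ge0$. By [Le, Theorem 8.1], every open subset of a compact embeddable manifold is fillable.

**Theorem 1.1.** *Let $(N,J,\theta)$ be a complete pseudohermitian 3-manifold with an asymptotically flat end $E$ of order $\tau>1$. Suppose that $R\ge0$ and that $P$ is non-negative. Then*

**(a)** $m\ge\frac34\,\mathcal C\ge0$.

*If in addition $N$ is fillable, then*

**(b)** *if $m=\frac34\,\mathcal C$, some contact form conformal to $\theta$ has zero curvature and zero torsion;*

**(c)** *if $m=0$, then $(N,J,\theta)$ is isomorphic to $\mathbb H^1$.*

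The blow-ups in [CMY, Theorem 1.1] are complete, scalar flat, asymptotically flat of order $2$, and fillable by [ChCY]. If such a blow-up is $\mathbb H^1$, then $M$ is simply connected and spherical, hence the standard sphere. So that theorem is a special case.

We do not know whether (b) and (c) hold without fillability. Without it, our proof shows that $m=0$ forces $R\equiv0$ and the existence of a global parallel frame.

The argument is local, and it measures how much the hypotheses must fail when the mass is negative. Riemannian statements of this kind are in [CZ] and [LLU].

**Theorem 1.2.** *Let $E$ be an asymptotically flat end of order $\tau>1$ with $m<0$. There are $r,\lambda>0$, depending only on $E$, with the following property. Suppose that $E$ is an end of $N$, that the closed balls of radius $r$ centered at points of $E$ are compact, and that $R\ge0$ on these balls. Then there is a real $f\in C_c^\infty(N)$, supported within distance $r$ of $E$, such that*
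$$\int_N fPf\,\theta\wedge d\theta\le-\lambda\int_Nf^2\,\theta\wedge d\theta<0 .$$

As in [CMY], we apply a Bochner formula to a function $f$ asymptotic to a multiple of $\bar z$. There are two differences. First, we identify the mass as the difference between the Paneitz energies of $\bar f$ and $f$, which would be equal if $f$ had compact support. This requires no expansion of $f$ beyond its leading term. Second, we solve Kohn's equation only approximately, by averaging a solution of a wave equation. Finite propagation speed then makes the other ends irrelevant, and no closed range theorem is needed.

In Section 4 we show that the constant $\frac34$ and the condition $\tau>1$ are optimal. We also show that the assumption on $P$ cannot be dropped even for spherical structures. Section 5 contains the following application, whose second part is modelled on [SY2].

**Theorem 1.3.** *Let $(M,J,\theta)$ be a complete pseudohermitian 3-manifold with $R\ge0$ and $P$ non-negative.*

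**(a)** *For every positive solution of $L_bG=16\delta_p$, the constant $A$ in (1.1) is non-negative.*

**(b)** *Every CR immersion $M\to S^3$ is injective.*

In particular, a simply connected manifold as in Theorem 1.1 (b) is CR equivalent to a domain in $S^3$.

### 1.1. Notation and preliminaries

Manifolds are smooth, connected and without boundary. We use the conventions of [CMY]. Thus $(\theta,\theta^1,\theta^{\bar1})$ is dual to $(T,Z_1,Z_{\bar1})$, the form $\omega$ is purely imaginary, and
$$d\theta=i\theta^1\wedge\theta^{\bar1},\qquad d\theta^1=\theta^1\wedge\omega+A_{\bar1\bar1}\,\theta\wedge\theta^{\bar1},\qquad d\omega=R\,\theta^1\wedge\theta^{\bar1}\pmod\theta .$$
The form $dV=\theta\wedge d\theta$ fixes the orientation and the $L^2$ norm $\|\cdot\|$. The structure equations give
$$d(i\omega\wedge\theta)+d\theta^1\wedge\theta^{\bar1}=R\,dV. \tag{1.3}$$

We identify a $(0,1)$-form $\phi\,\theta^{\bar1}$ with its coefficient $\phi$. Subscripts denote covariant derivatives, so that $d\phi+\phi\,\omega=\phi_1\theta^1+\phi_{\bar1}\theta^{\bar1}+\phi_0\theta$. For functions $f$ and $(0,1)$-forms $\phi$ one has
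$$f_{1\bar1}-f_{\bar11}=if_0,\qquad f_{0\bar1}-f_{\bar10}=A_{\bar1\bar1}f_1,\qquad \phi_{1\bar1}-\phi_{\bar11}=i\phi_0-R\phi, \tag{1.4}$$
$$\phi_1\,dV=i\,d(\phi\,\theta^{\bar1}\wedge\theta). \tag{1.5}$$

We write $\Delta_bf=f_{1\bar1}+f_{\bar11}$, and $|\nabla_bu|^2=2|u_1|^2$ for real $u$. The Paneitz operator $Pf=4(f_{\bar111}+iA_{11}f_{\bar1})_{\bar1}$ is real, and $\int fPf\,dV$ does not depend on the choice of $\theta$. The contact form $u^2\theta$ has curvature $u^{-3}L_bu$.

Distances are Carnot-Carathéodory distances for the metric $2|\theta^1|^2$ on $\ker\theta$. *Complete* means that closed balls are compact.

## 2. Asymptotically flat ends and definition of the p-mass

### 2.1. Definition and invariance

On $\mathbb H^1$ let $\theta_0=dt+iz\,d\bar z-i\bar z\,dz$, $\mathring Z_1=\frac1{\sqrt2}(\partial_z+i\bar z\partial_t)$ and $S_\Lambda=\{\rho=\Lambda\}$. We measure decay with the dilation invariant metric
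$$g_c=\rho^{-2}|dz|^2+\rho^{-4}\theta_0^2 .$$
A tensor is $O(\rho^a)$ if its $g_c$-norm is at most $C\rho^a$. It is $O_1(\rho^a)$ if the same also holds for its $g_c$-covariant derivative. For example $\theta_0=O_1(\rho^2)$, $dz=O_1(\rho)$ and $\mathring Z_1=O_1(\rho^{-1})$.

**Definition 2.1.** A closed subset $E\subset N$ is an *asymptotically flat end of order $\tau$* if $R\in L^1(E)$ and there are a diffeomorphism of $E$ onto $\{\rho\ge\rho_0\}\subset\mathbb H^1$ and a unitary coframe on $E$ such that
$$\theta-\theta_0=O_1(\rho^{2-\tau}),\qquad \theta^1-\sqrt2\,dz=O_1(\rho^{1-\tau}).$$

From now on $\tau>1$, and without loss of generality $\tau\le2$. Passing to the dual frame and using the structure equations, we get
$$Z_1-\mathring Z_1=O_1(\rho^{-1-\tau}),\qquad d\theta^1=O(\rho^{1-\tau}),\qquad\omega=O(\rho^{-\tau}),\qquad\rho^{-1-\tau}\in L^2(E). \tag{2.1}$$

We call a form *negligible* if it is $O(\rho^{2-2\tau})$, and write $\simeq$ for equality up to negligible forms. A negligible 3-form is integrable on $E$. The integral of a negligible 2-form over $S_\Lambda$ tends to zero. Let
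$$\mu=i\omega\wedge\theta+\sqrt2\,\mathrm{Re}(\theta^1\wedge d\bar z)$$
be the integrand in (1.2).

**Proposition 2.2.** *The limit (1.2) exists and is independent of the coordinates and of the coframe. For the ends of [CMY, Definition 2.1] it equals $i\oint_\infty\omega\wedge\theta$.*

*Proof.* By (1.3) and (2.1) we have $d\mu\simeq R\,dV$. So $d\mu$ is integrable and the limit exists. It may also be computed along the coordinate spheres of any other asymptotic chart of the same end.

We claim that $\rho$ is comparable, at infinity, to the distance from a fixed point. One inequality follows from $|\nabla_b\rho|\le C$. For the other, dilate by $\Lambda^{-1}$. Then $\Lambda Z_1\to\mathring Z_1$ in $C^1$ on $\{\frac14\le\rho\le4\}$. By Chow's theorem, any two points of $\{1\le\rho\le2\}$ are joined inside the larger annulus by a composition of flows of $\mathrm{Re}\,\mathring Z_1$ and $\mathrm{Im}\,\mathring Z_1$, whose endpoint is a submersive function of the times. This property is stable under small perturbations of the points and of the fields. By compactness, $\{\Lambda\le\rho\le2\Lambda\}$ has diameter at most $C\Lambda$, and the claim follows.

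Now let $(z',t',\theta'^1)$ be a second choice, and let $\tau$ be the smaller of the two orders. By the claim, $\rho$ and $\rho'$ are comparable. Hence $g_c$ and $g_c'$ are both comparable to $\rho^{-2}|\theta^1|^2+\rho^{-4}\theta^2$, and $O(\rho^a)$ has the same meaning in the two charts.

Write $\theta'^1=e^{i\gamma}\theta^1$, so that $\omega'=\omega-i\,d\gamma$. Then $d\gamma=O(\rho^{-\tau})$, and so $\gamma=\gamma_\infty+O(\rho^{-\tau})$ for a constant $\gamma_\infty$. Multiplying $z'$ and $\theta'^1$ by $e^{-i\gamma_\infty}$ does not change $\mu'$, so we may assume $\gamma_\infty=0$. Then $d(z'-z)=O(\rho^{1-\tau})$, and
$$\begin{aligned}\mu'-\mu&=d\gamma\wedge\theta+\sqrt2\,\mathrm{Re}\big[(e^{i\gamma}-1)\theta^1\wedge d\bar z'+\theta^1\wedge d(\bar z'-\bar z)\big]\\&\simeq d(\gamma\theta)+2\,\mathrm{Re}\big[dz\wedge d(\bar z'-\bar z)\big].\end{aligned}$$
The last form is exact, which proves the invariance.

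Finally, the ends of [CMY] have order $2$. Let $A$ be the constant in their definition, and put $\nu=\pi A\,\mathrm{Re}\big(\rho^{-6}z(t+i|z|^2)\,d\bar z\wedge\theta_0\big)$. The expansions in [CMY, Remark 2.2] give
$$i\omega\wedge\theta=12\nu+O(\rho^{-1}),\qquad\sqrt2\,\mathrm{Re}(\theta^1\wedge d\bar z)=4\nu+O(\rho^{-1}).$$
Thus $\frac34\mu=i\omega\wedge\theta+O(\rho^{-1})$. ∎

### 2.2. An integral formula

For a $(0,1)$-form $\phi$ and a complex function $f$, set
$$q(\phi)=2|\phi_1|^2-|\phi_{\bar1}|^2-R|\phi|^2,\qquad Q(f)=\int_Nq(f_{\bar1})\,dV,$$
$$B(\phi)=\mathrm{Re}\big[-i\bar\phi\,(2\phi_1\theta^1+\phi_{\bar1}\theta^{\bar1})\wedge\theta\big].$$
We write $\bar f_{\bar1}$ for $Z_{\bar1}\bar f$. The next lemma is a form of the Bochner identity of [ChCY]. Since we need its divergence terms, we derive it using Rumin's lifts of horizontal forms [Ru], as in [Ta].

**Lemma 2.3.** *Let $f$ be smooth and let $\alpha=f_1\theta^1-if_{1\bar1}\theta$. Then*
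$$\big(q(\bar f_{\bar1})-q(f_{\bar1})\big)\,dV=d\,\Xi,\qquad\Xi=\mathrm{Re}(d\bar f\wedge\alpha)-B(f_{\bar1})+B(\bar f_{\bar1}). \tag{2.2}$$
*If $f=f'+if''$ has compact support, with $f',f''$ real, then*
$$Q(f)=Q(\bar f)=\frac14\int_N(f'Pf'+f''Pf'')\,dV. \tag{2.3}$$

*Proof.* Put $\phi=f_{\bar1}$ and $\beta=\phi\,\theta^{\bar1}+i\phi_1\theta$. By (1.4), $df=\alpha+\beta$. Moreover $\bar\alpha$ is obtained from $\bar f$ in the same way as $\beta$ is from $f$. The structure equations give
$$d\beta=\theta\wedge\big[(\phi_0-i\phi_{1\bar1})\theta^{\bar1}-i(\phi_{11}+iA_{11}\phi)\theta^1\big]. \tag{2.4}$$
Hence, by (1.4),
$$\bar\beta\wedge d\beta=\bar\phi\,(i\phi_0+\phi_{1\bar1})\,dV=\bar\phi\,(2\phi_{1\bar1}-\phi_{\bar11}+R\phi)\,dV .$$
Using (1.5) and its conjugate, and then replacing $f$ by $\bar f$, we obtain
$$\mathrm{Re}(\bar\beta\wedge d\beta)=-q(f_{\bar1})\,dV+dB(f_{\bar1}),\qquad \mathrm{Re}(\bar\alpha\wedge d\alpha)=-q(\bar f_{\bar1})\,dV+dB(\bar f_{\bar1}).$$
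Since $d\beta=-d\alpha$, we also have $\bar\beta\wedge d\beta=\bar\alpha\wedge d\alpha+d(d\bar f\wedge\alpha)$. This proves (2.2).

For compactly supported $f$, (2.2) gives $Q(f)=Q(\bar f)$. By the parallelogram law, both equal $Q(f')+Q(f'')$. Finally, (2.4) gives $\bar\alpha\wedge d\alpha=\bar f_{\bar1}(\phi_{11}+iA_{11}\phi)\,dV$. For real $f$, an integration by parts therefore yields $Q(f)=\frac14\int fPf\,dV$. ∎

By a *cutoff of $E$* we mean a smooth function supported in the interior of $E$ and equal to $1$ for large $\rho$. Fix such a function $\chi$, and put $f^0=\sqrt2\,\chi\bar z$. We call $f$ *admissible* if $f-f^0\in C_c^\infty(N)$. In that case, by (2.1),
$$f_{\bar1}=1+O_1(\rho^{-\tau}),\qquad\bar f_{\bar1}=O_1(\rho^{-\tau}). \tag{2.5}$$
The horizontal covariant derivatives of these two forms are $O(\rho^{-1-\tau})$. So $Q(f)$ and $Q(\bar f)$ converge absolutely.

**Proposition 2.4.** *For every admissible $f$,*
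$$\tfrac43\,m=Q(\bar f)-Q(f). \tag{2.6}$$

*Proof.* By (2.2), the right-hand side equals $\lim\oint_{S_\Lambda}\Xi$. Let $\phi=f_{\bar1}$. By (2.5), $B(\bar f_{\bar1})\simeq0$ and
$$-B(\phi)\simeq\mathrm{Re}\big[i(\phi_1\theta^1+d\phi+\omega)\wedge\theta\big].$$
Both $\alpha$ and $d\bar f-\theta^1$ are $O(\rho^{1-\tau})$. Hence
$$d\bar f\wedge\alpha\simeq\theta^1\wedge(df-\beta)=\sqrt2\,\theta^1\wedge d\bar z+i\phi\,d\theta-i\phi_1\theta^1\wedge\theta .$$
Adding these, we find $\Xi\simeq\mu+d\,\mathrm{Re}(i\phi\,\theta)$. ∎

This formula uses neither completeness nor any sign condition.

## 3. Proof of Theorems 1.1 and 1.2

### 3.1. The role of positivity of the Paneitz operator

An admissible function grows at infinity, and an ordinary cutoff would create a large Paneitz energy. We use instead cutoffs which are nearly conjugate CR functions. Let $\zeta$ be smooth, with $\zeta=1$ on $[0,1]$ and $\zeta=0$ on $[2,\infty)$. On $E$, for $\Lambda\ge1$, set
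$$\eta_\Lambda=\Big(1+\frac{|z|^2+it}{\Lambda^2}\Big)^{-2}\zeta(\rho/\Lambda^2).$$
The first factor is annihilated by $\mathring Z_1$. It is $O((1+\rho/\Lambda)^{-4})$, and so is each of its $g_c$-derivatives. Where the second factor is not locally constant, this bound is $O(\rho^{-2})$. Thus $\mathring Z_1\eta_\Lambda=O_1(\rho^{-3})$, and by (2.1)
$$\eta_\Lambda=O_1(1),\qquad Z_1\eta_\Lambda=O_1(\rho^{-1-\tau})\qquad\text{uniformly in }\Lambda. \tag{3.1}$$
Also $\eta_\Lambda\to1$ in $C^\infty_{loc}$ as $\Lambda\to\infty$.

**Lemma 3.1.** *Let $f$ be admissible, let $\chi'$ be a cutoff of $E$, and put $f^\Lambda=(1+\chi'(\eta_\Lambda-1))f\in C_c^\infty(N)$. Then $Q(\overline{f^\Lambda})\to Q(\bar f)$. In particular, if $P$ is non-negative,*
$$\tfrac43\,m\ge-Q(f)=\int_N\big(|f_{\bar1\bar1}|^2+R|f_{\bar1}|^2-2|f_{\bar11}|^2\big)\,dV. \tag{3.2}$$

*Proof.* By (2.5) and (3.1), $Z_1f^\Lambda=O_1(\rho^{-\tau})$ uniformly in $\Lambda$. So on $E$ the integrand of $Q(\overline{f^\Lambda})$ is bounded by $C(\rho^{-2-2\tau}+|R|)$, and dominated convergence applies. If $P\ge0$, then $Q(\bar f)\ge0$ by (2.3), and (3.2) follows from (2.6). ∎

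### 3.2. Approximate solutions of Kohn's equation

We now make the negative term in (3.2) small. To reach the sharp constant we allow a weight $W$. For a compact set $K$, let $K_\ell$ be the set of points at distance at most $\ell$ from $K$.

**Proposition 3.2.** *Let $W$ be smooth on $N$, with $0<W\le1$ and $\nabla_bW\in L^2(E)$, and let $\delta>0$. There are a compact set $K\subset E$ and constants $\ell,C_0$, depending only on $\delta$ and on the data on $E$, with the following property. If $K_\ell$ is compact, there is a smooth $h$, supported in $K_\ell$ and with $\|h\|\le C_0$, such that $f=f^0-h$ satisfies*
$$\|(W^2f_{\bar1})_1\|\le\delta .$$

*Proof.* Let $Dh=Wh_{\bar1}$. Its formal adjoint is $D^*\psi=-(W\psi)_1$, and $D^*Df^0\in L^2$ by (2.5). The form $\psi=\eta_\Lambda Df^0$ has compact support in $E$, and
$$D^*\psi=\eta_\Lambda D^*Df^0-W^2f^0_{\bar1}\,Z_1\eta_\Lambda .$$
By (3.1) and dominated convergence, we can fix $\Lambda$ so that $\|D^*\psi-D^*Df^0\|\le\delta/2$. Put $K=\operatorname{supp}\psi$ and $\ell=1+2\|\psi\|/\delta$.

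Consider the following system for a function $H(s)$ and a $(0,1)$-form $\Psi(s)$:
$$\partial_sH=D^*\Psi,\qquad\partial_s\Psi=-DH,\qquad H(0)=0,\quad\Psi(0)=\psi .$$
It is symmetric hyperbolic. Such systems have smooth solutions whose supports spread with speed at most the norm of the symbol, and no ellipticity is needed for this (see Chernoff [Che]). Here the speed is at most $1/\sqrt2$ with respect to each of the Riemannian metrics $2|\theta^1|^2+\kappa\theta^2$, $\kappa>0$.

As $\kappa\to\infty$, the corresponding path distances within the compact set $K_\ell$ increase to the Carnot-Carathéodory one. So for large $\kappa$ the closed Riemannian $\ell/\sqrt2$-neighborhood of $K$ lies in the interior of $K_\ell$. Hence the solution exists for $0\le s\le\ell$ and is supported in $K_\ell$. The quantity $\|H\|^2+\|\Psi\|^2$ is constant in $s$, so $\|H(s)\|\le\|\psi\|$.

Now set $h=\ell^{-1}\int_0^\ell(\ell-s)H(s)\,ds$. Then $\|h\|\le\ell\|\psi\|$. Integrating by parts in $s$,
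$$Dh=\psi-\frac1\ell\int_0^\ell\Psi(s)\,ds,\qquad D^*Dh=D^*\psi-\frac{H(\ell)}\ell .$$
Therefore $\|D^*D(f^0-h)\|\le\delta/2+\|\psi\|/\ell\le\delta$. ∎

**Proof of Theorem 1.2.** Apply Proposition 3.2 with $W=1$ and $2\delta^2=|m|/3$, and take $r=\ell+1$. Then $K_\ell$ is compact, and $R\ge0$ on the support of $f$. By (2.6),
$$Q(\bar f)\le\tfrac43m+2\delta^2=m .$$
Since $|\nabla_b\rho|$ is bounded, $K_\ell\cap E\subset\{\rho\le\rho_1\}$ with $\rho_1$ depending only on $E$. Choose $\chi'$ in Lemma 3.1 supported in $\{\rho>\rho_1\}$. Then $Q(\overline{f^\Lambda})-Q(\bar f)$ depends only on $E$ and $\Lambda$.

So for some $\Lambda$ depending only on $E$ we have $Q(\overline{f^\Lambda})\le m/2$, while $\|f^\Lambda\|$ is bounded in terms of $E$. By (2.3), the real or the imaginary part of $f^\Lambda$ has the required property. ∎

### 3.3. Proof of the inequality

Let $\mathcal U$ be the class of real locally Lipschitz functions $u$ which vanish outside the union of $E$ and a compact set, and satisfy $u-1=O(\rho^{-\tau})$ and $|\nabla_bu|=O(\rho^{-1-\tau})$ on $E$. For $W>0$ write
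$$\|u\|_W=\|W\nabla_b(u/W)\|.$$
The next lemma makes no assumption on the sign of $R$.

**Lemma 3.3.** *Let $N$ be complete, with $P$ non-negative. Let $W$ be smooth and bounded between positive constants, with $\nabla_bW\in L^2(E)$. For every $\delta>0$ there is a smooth $(0,1)$-form $\phi$ such that $u=|\phi|$ belongs to $\mathcal U$ and*
$$\|W^{-2}(W^2\phi)_1\|\le\delta,\qquad\tfrac43\,m\ge\mathcal E(u)-\big(\sqrt2\,\|u\|_W+\delta\big)^2. \tag{3.3}$$

*Proof.* Proposition 3.2, applied to a constant multiple of $W$, gives an admissible $f$ such that $\phi=f_{\bar1}$ satisfies the first inequality. By (2.5), $u\in\mathcal U$.

Where $\phi\ne0$, put $a=\bar\phi\phi_1/u$. Since $2uu_1=\bar\phi\phi_1+\phi\,\overline{\phi_{\bar1}}$, we have $|\phi_1|=|a|$ and $|\phi_{\bar1}|=|2u_1-a|$. Hence
$$-q(\phi)=|2u_1-a|^2-2|a|^2+Ru^2=4|\nabla_bu|^2+Ru^2-|2u_1+a|^2 .$$
Moreover
$$2u_1+a=2W(u/W)_1+\frac{\bar\phi}{u}\,W^{-2}(W^2\phi)_1 .$$
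On $\{\phi=0\}$ the first derivatives of $\phi$ and of $u$ vanish almost everywhere. The second inequality now follows from (3.2) and the triangle inequality. ∎

Assume now the hypotheses of Theorem 1.1. Take a minimizing sequence for $\mathcal E$ in $\mathcal U_0$, with values in $[0,1]$. By the parallelogram law it is Cauchy for $\mathcal E$. By Lemma 6.1 it then converges, also in $L^2_{loc}$, to a function $U$ with
$$0\le U\le1,\qquad\mathcal E(U)=\mathcal C,\qquad L_bU=0 .$$
By hypoellipticity $U$ is smooth. It is not identically zero by (6.1), so $U>0$ by the strong maximum principle.

Let $u\in\mathcal U$ and $v=u-U$. Replacing $u$ on $E$ by $1+\zeta(\rho/\Lambda)(u-1)$ approximates it by elements of $\mathcal U_0$. So $v$ is a limit of compactly supported Lipschitz functions, both for $\mathcal E$ and in $L^2_{loc}$. In particular
$$\mathcal E(u)=\mathcal C+\mathcal E(v). \tag{3.4}$$

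Take $W=U+\varepsilon$, so that $L_bW=\varepsilon R\ge0$. We have
$$\mathcal E(v)\ge4\|v\|_W^2+\int_N\frac{L_bW}{W}\,v^2\,dV. \tag{3.5}$$
Indeed, equality holds for compactly supported functions by an integration by parts, and the inequality follows by lower semicontinuity. Also $\|U\|_W=\|\varepsilon W^{-1}\nabla_bU\|\to0$ as $\varepsilon\to0$, by dominated convergence.

Apply Lemma 3.3 with this $W$ and with $\delta=\varepsilon$. Since $(\sqrt2x+y)^2\le3x^2+3y^2$, we get
$$\tfrac43\,m\ge\mathcal E(u)-3\|v\|_W^2-o(1)\qquad\text{as }\varepsilon\to0 . \tag{3.6}$$
By (3.4) and (3.5), this implies
$$\tfrac43\,m\ge\mathcal C+\tfrac14\,\mathcal E(v)-o(1). \tag{3.7}$$
This proves (a).

### 3.4. Conclusion of the proof of Theorem 1.1

Suppose that $\frac43m=\mathcal C$, and put $\hat\theta=U^2\theta$. Its curvature vanishes. To show that its torsion vanishes we deform the structure, following the idea of [SY1] and [CMY]. Our deformation moves $N$ inside the complex surface, which keeps $P$ non-negative.

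*Step 1: a parallel coframe.* Let $\phi^\varepsilon$ be the forms used in (3.7). By (3.7) and Lemma 6.1, $|\phi^\varepsilon|\to U$ in $L^2_{loc}$, together with the horizontal gradients. By (3.3) and the bound $|\phi_{\bar1}|\le2|u_1|+|\phi_1|$, the horizontal derivatives of $\phi^\varepsilon$ are bounded in $L^2_{loc}$. By the compactness of the Folland-Stein embedding, a subsequence converges in $L^2_{loc}$ to a form $\phi$ with
$$|\phi|=U,\qquad(U^2\phi)_1=0 .$$

In the rest of this step and in Step 2, frames and covariant derivatives refer to $\hat\theta$. With respect to $\hat\theta$, the last two equations say that $|\phi|=1$ and $\phi_1=0$. Differentiating $|\phi|^2=1$ gives $\phi_{\bar1}=0$. So $\phi$ is smooth by subellipticity, and $\phi_0=0$ by (1.4).

We take this parallel unit form as $\theta^{\bar1}$. We then have a global coframe with $\omega=0$. Differentiating $d\theta^{\bar1}=A_{11}\hat\theta\wedge\theta^1$ gives
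$$A_{11,\bar1}=0. \tag{3.8}$$

*Step 2: a deformation.* Now let $N$ be fillable, and fix $x\in N$. Choose $j_0$ such that a neighborhood of $x$ in $N$ lies in $\partial D_j$ for all $j\ge j_0$. Let $V\subset Y$ be a small coordinate ball about $x$, such that $\Sigma=V\cap\partial D_{j_0}$ lies in this neighborhood and cuts $V$ in two. Let $F:\Sigma\to\mathbb C^2$ be the restriction of the coordinates. For $0\le\xi\in C_c^\infty(\Sigma)$ and small $s>0$, put
$$F^{(s)}=F+s\,(i\xi F_0-\xi_{\bar1}F_1).$$
This embedding defines a strictly pseudoconvex CR structure $J_s$ on $N$, equal to $J$ outside $K=\operatorname{supp}\xi$.

The Paneitz operator of $J_s$ is non-negative. Indeed, $V\cap\overline{D_{j_0}}$ is an open subset of $\overline{D_j}$ for every $j\ge j_0$. Replace it by the corresponding part of $V$ bounded by $F^{(s)}(\Sigma)$. For $s$ in a range independent of $j$, this produces a compact complex surface with strictly pseudoconvex boundary, immersed in $Y$. Its boundary is embeddable by Grauert's theorem [Gr], so it has non-negative Paneitz operator by [Ta, Theorem 1.1]. Each compact subset of $(N,J_s)$ lies in one of these boundaries.

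Since $F_{\bar1}=0$, (1.4) gives
$$Z_{\bar1}F^{(s)}=s\,eF_1,\qquad e=-\xi_{\bar1\bar1}+i\xi A_{\bar1\bar1}.$$
So the $(0,1)$ vectors of $J_s$ are spanned by $Z_{\bar1}-seZ_1+O(s^2)$, and the contact bundle changes only by $O(s^2)$. By Gray's theorem, after a diffeomorphism supported in $K$ and $O(s^2)$-close to the identity, we may assume that the contact bundle does not change.

Then $(J_s,\hat\theta)$ has a global unitary coframe $\theta_s^1=\theta^1+se\,\theta^{\bar1}+O(s^2)$, equal to $\theta^1$ outside $K$. Its connection form and its curvature $\hat R_s$ are supported in $K$. By (1.3),
$$\begin{aligned}\int_N\hat R_s\,d\hat V=\int_Nd\theta^1_s\wedge\theta^{\bar1}_s&=2s\,\mathrm{Re}\int_Ne\,\theta^{\bar1}\wedge d\theta^{\bar1}+O(s^2)\\&=2s\,\mathrm{Re}\int_N(-i)eA_{11}\,d\hat V+O(s^2).\end{aligned}$$
Let $L_s$ be the conformal sublaplacian of $(J_s,\theta)$. Using (3.8) and $\hat R_s=U^{-3}L_sU$, we obtain
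$$\int_NUL_sU\,dV=2s\int_N\xi|A_{11}|^2\,d\hat V+O(s^2). \tag{3.9}$$

*Step 3: vanishing of the torsion.* The manifold $(N,J_s,\theta)$ is complete and has mass $\frac34\mathcal C$. So Lemma 3.3 applies to it with the same $W=U+\varepsilon$, and gives (3.6) for the corresponding quantities $\mathcal E_s$ and $\|\cdot\|_{W,s}$. The coefficients of $\mathcal E_s-\mathcal E$ are supported in $K$. Expanding $\mathcal E_s(U+v)$, we therefore find
$$0\ge\int_NUL_sU\,dV+2\int_NvL_sU\,dV+\mathcal E_s(v)-3\|v\|_{W,s}^2-o(1), \tag{3.10}$$
where $o(1)\to0$ as $\varepsilon\to0$ for fixed $s$.

Put $y=\|v\|_{L^2(K)}$. The following estimates hold for small $s$, uniformly in $\varepsilon$.

- $L_sU$ is supported in $K$ and is $O(s)$. So the second term of (3.10) is at least $-Csy$.
- $L_sW/W$ is non-negative outside $K$ and at least $-Cs$ on $K$. So (3.5) for $J_s$ gives $3\|v\|_{W,s}^2\le\frac34\mathcal E_s(v)+Csy^2$.
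- By Lemma 6.1, $\mathcal E_s(v)\ge2\|\nabla_bv\|^2-Csy^2\ge cy^2$ for some $c>0$.

Hence $\int UL_sU\,dV\le Csy-c'y^2+o(1)\le C's^2+o(1)$ with $c'>0$. Let $\varepsilon\to0$, and then $s\to0$. By (3.9), $\int\xi|A_{11}|^2d\hat V=0$. As $x$ and $\xi$ are arbitrary, this proves (b).

*Step 4: zero mass.* If $m=0$, then $\mathcal C=0$ by (a), and $U\equiv1$ by Lemma 6.1. By the previous steps, $(N,J,\theta)$ has a global frame satisfying the Heisenberg commutation relations.

The fields $\mathrm{Re}\,Z_1$ and $\mathrm{Im}\,Z_1$ have constant length, so they are complete. A finite dimensional Lie algebra generated by complete vector fields integrates to a group action [Pa]. Hence there is a covering map $\mathbb H^1\to N$ preserving the pseudohermitian structures.

Since $E$ is simply connected, its preimage is a disjoint union of copies of $E$. Each copy is a closed non-compact subset of $\mathbb R^3$ with compact boundary, so it contains the complement of a ball. There is therefore only one copy, and the covering is an isomorphism. This proves (c). ∎

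## 4. Some examples

We will use the following consequence of Proposition 2.2 and [CMY, Lemma 2.5]. If $w$ is $\mathring\Delta_b$-harmonic near infinity and $w=1+a\rho^{-2}+O(\rho^{-3})$, then $w^2\theta_0$ has mass $24\pi a$.

### 4.1. Sharpness of the constant

Let $a>0$ and $w=1+a\rho^{-2}$. The manifold $(\mathbb H^1\setminus\{0\},w^2\theta_0)$ is complete, scalar flat and fillable. In terms of the flat structure, $\mathcal E(u)=4\int w^2|\nabla_bu|^2\,dV$.

For $U=1/w$ we have $w^2\nabla_bU=-\nabla_bw$. This field is divergence free and has flux $8\pi a$ through every $S_\Lambda$, by [CMY, Lemma 5.1]. It follows that $\mathcal E(U)=32\pi a$, and that $\mathcal E(U,u)=32\pi a$ for all $u\in\mathcal U_0$. By the Cauchy-Schwarz inequality, $\mathcal C\ge32\pi a=\frac43m$. So equality holds in Theorem 1.1 (a).

### 4.2. Sharpness of the order of decay

This example is an analogue of the one in [DS]. On the standard $\mathbb H^1$, and for $c\in\mathbb R$, use near infinity the coordinates and coframe
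$$z'=(1+\rho^{-1})z,\qquad t'=t,\qquad\theta^1=e^{i\gamma}\sqrt2\,dz,\qquad\gamma=ct\rho^{-3}.$$
They satisfy Definition 2.1 with $\tau=1$. Here $d\mu=O(1)$, and the region between $\{\rho'=\Lambda\}$ and $S_\Lambda$ has $g_c$-volume $O(\Lambda^{-1})$. So we may integrate over $S_\Lambda$, where $\mu=d\gamma\wedge\theta_0+(1+\Lambda^{-1})\sin\gamma\,d\theta_0$. We get
$$\oint_{S_\Lambda}\mu=\oint_{S_\Lambda}\big((1+\Lambda^{-1})\sin\gamma-\gamma\big)\,d\theta_0\ \longrightarrow\ c\oint_{S_1}t\,d\theta_0=c\,\mathrm{Vol}\{\rho\le1\}.$$
Thus for $\tau=1$ the quantity (1.2) takes every real value on the Heisenberg group itself.

Similarly, take $z'=z$ and $\gamma=ct\rho^{-4}$. This gives an end of order $2$ with $i\oint_\infty\omega\wedge\theta=-c\,\mathrm{Vol}\{\rho\le1\}$. So the second term in (1.2) is needed in our class of ends.

### 4.3. A complete spherical manifold with zero curvature and negative mass

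Let $\Gamma\subset\mathbb H^1$ be a smooth embedded closed Legendrian curve. Let $N$ be the connected double cover of $\mathbb H^1\setminus\Gamma$. With the pull-back of $\theta_0$ it has two flat ends, $E$ and $E'$. Lemma 6.1, applied to both ends, shows that the capacity $\mathcal C$ of $E$ is positive.

The construction in Subsection 3.3 therefore gives a non-constant harmonic function $U$ with $0<U<1$. By (6.1) and interior estimates, $U\to1$ at the infinity of $E$. The Kelvin transform of $1-U$ thus has a removable singularity. By the strong maximum principle,
$$U=1-a\rho^{-2}+O(\rho^{-3})\quad\text{on }E,\qquad a>0 .$$

Let $w(x)=\int_\Gamma\rho(y^{-1}x)^{-2}\,ds(y)$, where $ds$ is arclength. This function is harmonic off $\Gamma$, and equals $|\Gamma|\rho^{-2}+O(\rho^{-3})$ at infinity. Since $\Gamma$ is Legendrian, $w\ge c/\mathrm{dist}(\cdot,\Gamma)$ near $\Gamma$. Hence
$$\theta=\Big(\frac{U+\varepsilon(1+w)}{1+\varepsilon}\Big)^2\theta_0$$
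is a complete, scalar flat contact form on the spherical manifold $N$. The mass of $E$ is $24\pi(\varepsilon|\Gamma|-a)/(1+\varepsilon)$, which is negative for small $\varepsilon>0$.

## 5. Proof of Theorem 1.3

(a) In (1.1), $G$ is expressed with respect to a CR normal contact form, which we normalize to agree with $\theta$ at $p$. For $\varepsilon>0$ consider
$$\theta_\varepsilon=(2\pi)^2(G+\varepsilon)^2\theta\qquad\text{on }M\setminus\{p\}.$$
This contact form is complete. Its curvature is $(2\pi)^{-2}\varepsilon R\,(G+\varepsilon)^{-3}\ge0$. This is integrable near $p$ for the volume form of $\theta_\varepsilon$, since $G\in L^1_{loc}$.

The computations in [CMY, Subsections 2.1 and 2.2, Lemma 2.5] are local. They show that a punctured neighborhood of $p$ is an asymptotically flat end of order $2$, with mass $48\pi^2(A+\varepsilon)$. By Theorem 1.1 (a), $A+\varepsilon\ge0$. Now let $\varepsilon\to0$.

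(b) We argue as in [SY2]. Let $\Phi:M\to S^3$ be a CR immersion and let $p\in M$. Compose $\Phi$ with a Cayley transform sending $\Phi(p)$ to infinity, and write the pull-back of $\theta_0$ as $\tilde G^2\theta$. After multiplying by a constant,
$$L_b\tilde G=16\,\delta_p+\sum_{p'}c_{p'}\delta_{p'},\qquad c_{p'}>0,$$
where $p'$ runs over the other points of $\Phi^{-1}(\Phi(p))$.

Since $\tilde G$ is a positive supersolution with this pole, the minimal positive Green's function $G$ at $p$ exists, and $G\le\tilde G$. The end of $\tilde G^2\theta$ at $p$ is isomorphic to the end of $\mathbb H^1$. By Proposition 2.2, the constant term in the expansion of $\tilde G$ is therefore zero.

So $\tilde G-G$ is a non-negative solution of $L_bu=0$ away from the points $p'$. Its value at $p$ is $-A$, which is non-positive by (a). The strong maximum principle gives $\tilde G=G$, so there are no points $p'$. As $p$ is arbitrary, $\Phi$ is injective. ∎

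## 6. Appendix: a Hardy inequality

**Lemma 6.1.** *Let $E$ be an asymptotically flat end of $N$, where $N$ need not be complete, and let $K\subset N$ be compact. There is a constant $C$ such that*
$$\int_E\rho^{-2}v^2\,dV+\int_Kv^2\,dV\le C\int_N|\nabla_bv|^2\,dV \tag{6.1}$$
*for every locally Lipschitz $v$ vanishing near the infinity of $E$.*

By approximation, (6.1) also holds for the functions $U-1$ and $u-U$ of Subsection 3.3.

*Proof.* Let $b=\rho^{-1}-\frac19|z|^2\rho^{-3}$, which is comparable to $\rho^{-1}$. In $\mathbb H^1$ one computes
$$\mathring\Delta_bb=-\tfrac19\rho^{-3}-\tfrac14|z|^2\rho^{-5}\big(1-|z|^2\rho^{-2}\big).$$
By (2.1), $\Delta_bb=\mathring\Delta_bb+O(\rho^{-3-\tau})\le-\frac1{10}\rho^{-3}$ for large $\rho$.

Compose $b$ with a smooth, concave, non-decreasing function which is the identity near $0$ and is constant beyond a small positive value. Extend the result to $N$ by that constant, and call it $\tilde b$. Then $-\Delta_b\tilde b\ge0$ on $N$, and $-\Delta_b\tilde b\ge c\rho^{-2}\tilde b$ on some set $\{\rho\ge\rho_1\}$. The field $v^2\nabla_b\log\tilde b$ has compact support, and
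$$\operatorname{div}\big(v^2\nabla_b\log\tilde b\big)\le|\nabla_bv|^2+v^2\,\frac{\Delta_b\tilde b}{\tilde b}.$$
Integration bounds $\int_{\{\rho\ge\rho_1\}}\rho^{-2}v^2\,dV$ by the right-hand side of (6.1). The remaining region is compact. It is controlled by the local Poincaré inequality [Je], applied along finite chains of small balls starting in $\{\rho>\rho_1\}$. ∎
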